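# Section rings of ℚ-divisors on ℙ¹ by the pencil trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of O'Dorney's degree bounds for the generators and relations of the section ring of an arbitrary ℚ-divisor on ℙ¹. The known proof presents a semigroup ring of rank $n$ and then finds the remaining relations explicitly. Ours uses one inequality and an ideal $(x^a,y^b)$ in two variables. It also bounds the degrees of all higher syzygies. We then reprove O'Dorney's other theorems, with a shorter proof of Gröbner stability.

## 1. Statements and previous work

Let $k$ be a field, and let $P_1,\dots,P_n$ be distinct $k$-points of $\mathbb P^1$. As in [O], we take $n\ge2$ and allow zero coefficients. For $D=\sum\alpha_iP_i$ with $\alpha_i\in\mathbb Q$, put
$$S=\bigoplus_{d\ge0}u^dH^0(\mathbb P^1,\lfloor dD\rfloor).$$
Let $q_i$ be the denominator of $\alpha_i$, and set
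$$\delta=\deg D,\qquad \ell=\operatorname{lcm}_jq_j,\qquad \ell_i=\operatorname{lcm}_{j\ne i}q_j,\qquad L=\ell_1+\dots+\ell_n .$$
If $\delta<0$, then $S=k$. If $\delta=0$, then every $\ell_i=\ell$, and $S$ is a polynomial ring on one generator of degree $\ell<L$. So assume $\delta>0$. Since $\ell\delta$ is an integer, $1/\delta\le\ell$.

The main theorem is the following.

**Theorem A** ([O, Theorem 8]). *The ring $S$ is generated in degrees less than $L$, with relations in degrees less than $\max\{L+\ell,\,2L\}$.*

*More precisely, let $S=F/I$ be any graded presentation, where $F$ is a polynomial ring whose variables have positive degrees at most $\gamma$. Then $I$ is generated in degrees less than $L+\max\{\gamma,1/\delta\}$.*

Let $t_i$ be a linear form vanishing at $P_i$. A *monomial* of $S$ is an element $u^d\prod t_i^{c_i}$. Data are *stable* if they depend only on the $\alpha_i$, and not on $k$ or the points.

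**Theorem B** ([O, Theorems 14, 16, 17]).

1. *If $n\le5$, then $S$ has a stable minimal generating set of monomials. For any $n$, the minimal generators of degree at least $(2n-2)/\delta$ can be taken to be stable monomials.*
2. *For fixed $k$ and $n$, there is a proper closed subset $X_n\subset(\mathbb P^1)^n$ with the following property. For any $\alpha_i$, even real ones, the number of minimal generators in each degree is the same for all $(P_1,\dots,P_n)\notin X_n$.*
3. *If $n\le4$, the ideal of relations among the generators in (1) has a Gröbner basis with stable leading terms. The orderings are those of [O], recalled in Section 4.*

The remaining theorems of [O] describe $S$ for one or two points. They are stated and proved in Section 5.

### Previous proofs

O'Dorney's proof of Theorem A has four stages.

- It spans $S$ by the semigroup $\Sigma$ of lattice points of an $n$-dimensional cone, and takes generators from the rays and a fundamental parallelepiped.
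- It factors the presentation as $F\to k[\Sigma]\to S$.
- It bounds the first kernel using a normal form in $\Sigma$.
- It shows that explicit trinomials span the second kernel, and bounds these using a translated cone.

Landesman, Ruhm and Zhang [LRZ] extend this method to $\mathbb P^m$ and Hirzebruch surfaces, and give sharp bounds for effective divisors on $\mathbb P^m$. Cerchia, Franklin and O'Dorney [CFO] treat effective divisors in genus one. I know of no other method of proof for Theorem A. The refinement with $1/\delta$ in place of $\ell$ is already present in [O] and [LRZ].

Over $\mathbb C$, Némethi and Okuma [NO] had earlier shown, by a case analysis, that the degrees of the generators are independent of the points when $n\le5$.

### What is new

**A different proof of Theorem A** (Sections 2 and 3). It uses none of the four stages above. We keep only the $n$ elements $e_i$ that lie on the rays of O'Dorney's cone. The new observation is that, in any given large degree, two of them suffice. Every relation then reduces to the trivial syzygy between those two, as in Castelnuovo's base-point-free pencil trick (see [VZB, §2.4]). No generating set and no relation has to be constructed.

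**Higher syzygies** (Section 6). The same observation shows that the $p$-th syzygies lie in degrees less than $L+p\max\{\gamma,1/\delta\}$. The two bounds in Theorem A correspond to $p=0$ and $p=1$.

**A shorter proof of Theorem B** (Section 4). Here we keep O'Dorney's ideas: merging subspaces, comparing vanishing orders, and the condition we call a chain. For (1) and (2) we only streamline that argument. For (3), a closed formula replaces the induction in [O, Lemma 18]. A short argument about subsets of a four-element set replaces the classification of the integer solutions of nine families of inequalities in [O, Lemma 19].

No result of [O] is assumed.

## 2. The ring in terms of binary forms

Let $R=k[x,y]$, with $R_m=0$ for $m<0$. Any two of the $t_i$ can serve as the variables of $R$. Write $\langle f_1,\dots,f_s\rangle_r$ for the degree-$r$ part of the ideal $(f_1,\dots,f_s)\subseteq R$. Put
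$$r(d)=\sum_i\lfloor d\alpha_i\rfloor,\qquad\text{so that}\qquad r(d)>d\delta-n. \tag{1}$$

The elements of $S_d$ are the expressions $u^df/\prod t_i^{\lfloor d\alpha_i\rfloor}$ with $f\in R_{r(d)}$. We therefore identify $S_d$ with $R_{r(d)}$, and write $*$ for the product in $S$. For $f\in S_b$ and $g\in S_c$,
$$f*g=fg\,\tau(b,c),\qquad \tau(b,c)=\prod_i t_i^{\lfloor(b+c)\alpha_i\rfloor-\lfloor b\alpha_i\rfloor-\lfloor c\alpha_i\rfloor}. \tag{2}$$
The exponent of $t_i$ in $\tau(b,c)$ is $0$ or $1$, and it is $0$ when $b\alpha_i\in\mathbb Z$.

## 3. Proof of Theorem A

Since $\ell_i\alpha_j\in\mathbb Z$ for $j\ne i$, we have $r(\ell_i)=\lfloor\ell_i\delta\rfloor\ge0$. Define
$$e_i=t_i^{\,r(\ell_i)}\in S_{\ell_i}.$$
By (2), the map $e_i*:S_{d-\ell_i}\to S_d$ is multiplication by a power of $t_i$. Its exponent is
$$a_i(d)=r(d)-r(d-\ell_i)\ge0 .$$

Up to an additive constant, $a_i(d)$ equals $\lfloor d\alpha_i\rfloor-\lfloor(d-\ell_i)\alpha_i\rfloor$, which depends only on $d$ modulo $q_i$. Hence
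$$a_i(d-\ell_j)=a_i(d)\qquad(j\ne i). \tag{3}$$
Subtracting $\ell_1,\dots,\ell_n$ from $d$ one at a time gives $r(d)=\sum a_i(d)+r(d-L)$. By (1),
$$r(d)>\sum_i\bigl(a_i(d)-1\bigr)+(d-L)\delta. \tag{4}$$

**Lemma 1.** *Fix $d\ge L$, write $a_i=a_i(d)$, and number the points so that $a_1$ is the smallest. Then the ideal $(e_1,e_2)$ of $S$ contains $S_d$. If $d\ge L+1/\delta$, it also contains $S_{d-\ell_j}$ for every $j\ge3$.*

*Proof.* By (3), the part of $(e_1,e_2)$ in either degree is $\langle t_1^{a_1},t_2^{a_2}\rangle_m\subseteq R_m$, where $m=r(d)$ or $m=r(d)-a_j$ respectively. If $a_1=0$, this is all of $R_m$.

Otherwise every $a_i-1$ is nonnegative, and (4) gives $m>(a_1-1)+(a_2-1)$ in both cases. So each basis element $t_1^bt_2^{m-b}$ of $R_m$ is divisible by $t_1^{a_1}$ or by $t_2^{a_2}$. ∎

**Generators.** For $d\ge L$, the lemma gives $S_d=e_1*S_{d-\ell_1}+e_2*S_{d-\ell_2}$. Since $0<\ell_i<d$, no generator of degree $d$ is needed.

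**Relations.** Let $\mathfrak m\subset F$ be the ideal generated by the variables $z_\nu$, and let $E_i\in\mathfrak m$ be a homogeneous lift of $e_i$. Take $\rho\in I$ homogeneous of degree $d\ge L+\max\{\gamma,1/\delta\}$, and number the points as in Lemma 1. It suffices to show that $\rho\in\mathfrak mI$, since $\rho$ is then a combination of relations of lower degree. Below, all polynomials are homogeneous and all congruences are modulo $\mathfrak mI$.

Write $\rho=\sum z_\nu G_\nu$. Each $G_\nu$ has degree at least $L$, so Lemma 1, applied in that degree, gives $G_\nu\in(E_1,\dots,E_n)+I$. Thus
$$\rho\equiv E_1H_1+\dots+E_nH_n,\qquad \deg H_j=d-\ell_j .$$
By the second part of the lemma, $H_j\in(E_1,E_2)+I$ for $j\ge3$. Thus
$$\rho\equiv E_1A+E_2B .$$

In $S_d$ this says $t_1^{a_1}\bar A+t_2^{a_2}\bar B=0$, where the bar denotes the image in $S$. Since $t_1$ and $t_2$ are coprime,
$$\bar A=t_2^{a_2}h,\qquad \bar B=-t_1^{a_1}h$$
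for some $h\in R_{r(d)-a_1-a_2}=S_{d-\ell_1-\ell_2}$. By (3), this means $\bar A=e_2*h$ and $\bar B=-e_1*h$. Lifting $h$ to $H\in F$, we get
$$\rho\equiv E_1(A-E_2H)+E_2(B+E_1H)\in\mathfrak mI .$$

Finally, the generator bound allows $\gamma<L$, and $1/\delta\le\ell$. This proves Theorem A. ∎

## 4. Proof of Theorem B

A *monomial* of $R$ will mean a product of the $t_i$. Divisibility, gcd and lcm of monomials can be read off from the exponents.

### Chains

Put $T=t_1\cdots t_n$. A sequence of monomials $f_1,\dots,f_s$ is a *chain* if $f_i\mid Tf_j$ whenever $i<j$. For a fixed $r\ge0$, call a chain *reduced* if
$$\deg f_i\le r\quad\text{for all }i,\qquad \deg\operatorname{lcm}(f_i,f_j)\ge r+2\quad\text{for }i\ne j.$$
In particular, no term of a reduced chain divides another.

**Lemma 2.** *A chain can be replaced by a reduced chain with the same space $\langle f_1,\dots,f_s\rangle_r$. The procedure depends only on $r$ and the exponents, and it keeps squarefree chains squarefree.*

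*Proof.* Delete the terms of degree greater than $r$. Suppose that $f$ precedes $g$ and $\deg\operatorname{lcm}(f,g)\le r+1$. We have $\langle f\rangle_r\cap\langle g\rangle_r=\langle\operatorname{lcm}(f,g)\rangle_r$, and $\dim\langle h\rangle_r=r+1-\deg h$ whenever $\deg h\le r+1$. Counting dimensions gives $\langle f,g\rangle_r=\langle\gcd(f,g)\rangle_r$.

Replace $f$ by $\gcd(f,g)$ and delete $g$. The result is a shorter chain, and we repeat. ∎

Let $X(f,g)$ be the set of points $P_i$ at which $f$ vanishes to higher order than $g$. If $f$ precedes $g$ in a reduced chain, each such excess is exactly $1$. So
$$|X(f,g)|=\deg\operatorname{lcm}(f,g)-\deg g\ \ge\ 2+(r-\deg g)\ \ge\ 2. \tag{5}$$

### Generators

For $d\ge1$, put $V_d=\sum_{0<b<d}S_b*S_{d-b}$. A minimal generating set consists of a lift of a basis of each $S_d/V_d$. Since $R_aR_b=R_{a+b}$ for $a,b\ge0$, equation (2) gives
$$V_d=\bigl\langle\,\tau(b,d-b)\ :\ 0<b<d,\ r(b)\ge0,\ r(d-b)\ge0\,\bigr\rangle_{r(d)}. \tag{6}$$
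These monomials are squarefree, so they form a chain in any order.

The nonzero elements of a space of forms have exactly as many distinct vanishing orders at $P_j$ as the dimension of the space. We can therefore choose minimal generators as follows. In each degree $d$, pick one of the points $P_j$. For each order in $\{0,\dots,r(d)\}$ that $V_d$ does not attain there, pick a monomial with that order. List the generators by increasing degree, and within each degree by decreasing order.

Call such a list a *standard system*. The ordered generators used in [O] are of this kind.

*Proof of B(1).* Fix $d$ with $r=r(d)\ge0$, and reduce the chain (6). It suffices to find a stable index $j$ such that the set of orders of $V_d$ at $P_j$ is stable.

If at most one term remains, any $j$ works. This is always the case when $r\ge n-1$, since every lcm has degree at most $n$. By (1), it is the case when $d\ge(2n-2)/\delta$.

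Now let $n\le5$. Three terms $f,g,h$ would give disjoint sets $X(f,g)$, $X(g,h)$, $X(h,f)$, each of size at least $2$, which is impossible. So suppose there are two terms $f,g$. The disjoint sets $X(f,g)$ and $X(g,f)$ cannot both have size at least $3$. By (5), we may assume $\deg g=r$.

Then $V_d=\langle f\rangle_r+kg$. At a point of $X(f,g)$, the form $g$ has order $0$, and $\langle f\rangle_r$ has a basis with orders $1,\dots,r+1-\deg f$. These are all the orders of $V_d$, and they are stable. ∎

*Proof of B(2).* Section 2 and formula (6) hold for real $\alpha_i$. As just shown, $\dim V_d$ is stable when $r(d)\ge n-1$.

There are only finitely many pairs consisting of an integer $0\le r\le n-2$ and a set of squarefree monomials. For each pair, the dimension of the resulting subspace of $R_r$ is the rank of a matrix whose entries are polynomials in the coefficients of the $t_i$. Let $X_n$ be the union of the diagonals and the loci where one of these ranks is below its generic value. ∎

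### Gröbner bases

**Lemma 3.** *If $n\le4$ and $f_1,\dots,f_s$ is a chain, then $\dim\langle f_1,\dots,f_s\rangle_r$ depends only on $r$ and the exponents.*

*Proof.* We may assume the chain is reduced. We show that the sum of the spaces $\langle f_i\rangle_r$ is direct. Any two of them meet in zero, so suppose $s\ge3$. Write $X_{ij}=X(f_i,f_j)$.

For $h<i<j$, the sets $X_{hi}$ and $X_{ij}$ are disjoint, because no order drops by $2$ along a chain. By (5), it follows that $n=4$, that these two sets are complementary pairs, and that $\deg f_j=r$.

The set $X_{13}$ differs from both $X_{23}$ and $X_{12}$:

- If $X_{13}=X_{23}$, then $f_1$ and $f_2$ have equal orders off $X_{12}$, so $f_2\mid f_1$.
- If $X_{13}=X_{12}$, then $f_2$ and $f_3$ have equal orders off $X_{23}$, so $f_3\mid f_2$.

Hence $s=3$, since otherwise $X_{13}$ and $X_{23}$ would both be the complement of $X_{34}$.

Also, $X_{13}$ has at least two elements and is not $X_{12}$, so it meets $X_{23}$. At a common point, $f_3$ has lower order than both $f_1$ and $f_2$. So the line $\langle f_3\rangle_r=kf_3$ is not contained in $\langle f_1,f_2\rangle_r$. ∎

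*Proof of B(3).* Take any stable standard system. A *word* is a formal product $w=g_1\cdots g_m$ of generators, written in list order with repetitions allowed. Words of the same degree are ordered as in a dictionary, and the leading term of a relation is its last word. This is the reverse lexicographic order of [O].

For $w$ of degree $d$, let $W(w)\subseteq S_d$ be the span of the earlier words of degree $d$. Then $w$ is a leading term of a relation exactly when adjoining $w$ does not enlarge $W(w)$. The space obtained by adjoining $w$ is $W(w')$ for the next word $w'$, or $S_d$ if $w$ is last. By Lemma 3, it is thus enough to show that every $W(w)$ is given by a stable chain.

Let $J(g)$ be the ideal of $S$ generated by the generators listed before $g$, and put $d_p=\deg(g_p\cdots g_m)$. A word of degree $d$ precedes $w$ exactly when, for some $p$, it is divisible by $g_1\cdots g_{p-1}g'$ with $g'$ listed before $g_p$. Therefore
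$$W(w)=\sum_{p=1}^m g_1*\cdots*g_{p-1}*J(g_p)_{d_p}. \tag{7}$$

Let $g_p$ have degree $c$, and order $\mu$ at the point $P_j$ chosen in degree $c$. Then $J(g_p)$ is generated by $S_1,\dots,S_{c-1}$ and the subspace $U=\langle t_j^{\mu+1}\rangle_{r(c)}$ of $S_c$. Indeed, $U$ contains the earlier generators of degree $c$. Conversely, each order occurring in $U$ is attained by one of those generators or by an element of $V_c$, so such elements span $U$.

By (2), multiplication by $g_1*\cdots*g_p$, as a map into $S_d$, is multiplication by a monomial $h_p$, where
$$h_0=1,\qquad h_p=h_{p-1}\,g_p\,\tau(c,d_p-c).$$
So the $p$-th summand of (7) is the degree-$r(d)$ part of the ideal of $R$ generated by the following block of monomials:

- first, the monomials $h_{p-1}\tau(b,d_p-b)$ with $0<b<c$ and $r(b),r(d_p-b)\ge0$, all of which divide $Th_{p-1}$;
- then, if $\mu<r(c)$, the monomial $h_{p-1}t_j^{\mu+1}\tau(c,d_p-c)$, which divides $Th_p$.

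Every monomial in block $p$ is a multiple of $h_{p-1}$, and $h_0\mid h_1\mid h_2\mid\cdots$. Hence the blocks, written in order, form a chain. Its exponents are stable. ∎

## 5. One or two points

This section is included for completeness. It is the classical argument for a plane cone, as in [O], and no novelty is claimed for it.

A fraction $c/d\le\alpha$ is a *best lower approximation* to $\alpha$ if no fraction in $[c/d,\alpha]$ has a smaller denominator. Best upper approximations are defined symmetrically.

Let $D=\alpha P+\beta Q$ with $\alpha+\beta\ge0$, and let $t$ be a coordinate with a pole at $P$ and a zero at $Q$. Choose $c_0/d_0\in[-\beta,\alpha]$ with least denominator. Form the list
$$-\beta=\frac{c_{-s}}{d_{-s}}<\dots<\frac{c_0}{d_0}<\dots<\frac{c_m}{d_m}=\alpha$$
by taking the best lower approximations to $\alpha$ on its right, and the best upper approximations to $-\beta$ on its left. The one-point case is $\beta=0$, $c_0/d_0=0/1$.

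**Theorem C** ([O, Theorems 4, 6]). *The elements $f_i=t^{c_i}u^{d_i}$ minimally generate $S$. A minimal set of relations has one relation for each pair $j\ge i+2$. It equates $f_if_j$ with a monomial $f_h^a$ or $f_h^af_{h+1}^b$ whose indices lie strictly between $i$ and $j$.*

*Proof.* The ring $S$ has basis $t^cu^d$, indexed by the lattice points $(d,c)$ with $d\ge0$ and $-\beta d\le c\le\alpha d$. Put $v_i=(d_i,c_i)$. We check two facts for $i\ge0$; the other side is symmetric.

First, $v_i$ is not a sum of two nonzero lattice points of the cone. Otherwise one summand would have slope in $[c_i/d_i,\alpha]$ and a smaller denominator. So every $f_i$ is needed.

Second, $v_i,v_{i+1}$ is a basis of $\mathbb Z^2$. A fraction strictly between their slopes, of least denominator, has denominator greater than $d_{i+1}$, or it would be on the list. Since $d_i\le d_{i+1}$ and both vectors are primitive, the triangle $0,v_i,v_{i+1}$ contains no further lattice point. By Pick's formula it has area $1/2$.

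It follows that the monomials $f_h^a$ and $f_h^af_{h+1}^b$ form a basis of $S$. For $j\ge i+2$, write $v_i+v_j=av_h+bv_{h+1}$ with $i\le h<j$ and integers $a,b\ge0$. If $v_i$ occurred on the right, cancelling it would put $v_j$ in the cone spanned by $v_i$ and $v_{i+1}$, which is false. Likewise $v_j$ does not occur. This gives the stated relations.

Applying a relation lowers the exponent vector lexicographically. Thus every monomial reduces to a basis monomial, and the relations generate $I$. They are minimal because $\mathfrak mI\subseteq\mathfrak m^3$, and each quadratic term $f_if_j$ with $j\ge i+2$ occurs in only one of them. ∎

## 6. Higher syzygies

O'Dorney's last open question asks for an analogue of Theorem A for the minimal free resolution. Section 3 gives one for the degrees.

**Theorem D.** *With $F$ and $\gamma$ as in Theorem A, $\operatorname{Tor}^F_p(S,k)_d=0$ whenever $d\ge L+p\max\{\gamma,1/\delta\}$.*

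*Proof.* We use three standard facts about Koszul homology [BH, §1.6].

- Adjoining a homogeneous element $w$ to a sequence $\mathbf f$ gives an exact sequence
$$H_p(\mathbf f)_{d-\deg w}\xrightarrow{\pm w}H_p(\mathbf f)_d\to H_p(\mathbf f,w)_d\to H_{p-1}(\mathbf f)_{d-\deg w}. \tag{8}$$
- The ideal $(\mathbf f)$ annihilates $H_p(\mathbf f)$.
- $\operatorname{Tor}_p^F(S,k)=H_p(\mathbf z;S)$, where $\mathbf z$ is the list of variables of $F$.

We first show that $H_p(\mathbf e;S)_d=0$ for $d\ge L+p/\delta$, where $\mathbf e=(e_1,\dots,e_n)$. Put $a_i=a_i(d)$. By (3), the two Koszul complexes agree term by term in the relevant degrees, so
$$H_p(\mathbf e;S)_d=H_p(t_1^{a_1},\dots,t_n^{a_n};R)_{r(d)} .$$
If some $a_i=0$, the right side vanishes.

Otherwise $t_1^{a_1},t_2^{a_2}$ is a regular sequence. Its only homology is $H_0$, which lies in degrees at most $a_1+a_2-2$. Adjoin the other powers using (8). A nonzero class in $H_p$ then has degree at most $a_1+a_2-2+\sum_{j\in J}a_j$ for some $p$-element set $J\subseteq\{3,\dots,n\}$. This is at most $\sum_i(a_i-1)+p$, which is less than $r(d)$ by (4). The claim follows.

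Now adjoin the variables to $\mathbf e$ one at a time. By (8), $H_p(\mathbf e,\mathbf z;S)_d=0$ for all $p$ and all $d\ge L+p\max\{\gamma,1/\delta\}$. Each $e_i$ lies in the ideal $(\mathbf z)S$, so (8) also shows that $H_p(\mathbf z;S)$ injects into $H_p(\mathbf z,\mathbf e;S)\cong H_p(\mathbf e,\mathbf z;S)$. ∎
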